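# A one-step proof that Bernoulli shifts over free groups are stably orbit equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowen proved that all nontrivial Bernoulli shifts over nonabelian free groups of finite rank are stably orbit equivalent. We give a short proof in which one construction changes both the rank and the base space. It realizes each such shift as a restriction of the orbit relation of $\mathbb F_2\curvearrowright[0,1)^{\mathbb F_2}$. Beyond basic measure theory and ergodic theory, the only input is Dye's theorem for a single transformation.

## 1. Introduction

Let $G$ be a countably infinite group and $(L,\lambda)$ a standard probability space. Throughout, base spaces are *nontrivial*: $\lambda$ is not a point mass. The *Bernoulli shift* with base $(L,\lambda)$ is the action of $G$ on $(L^G,\lambda^G)$ given by $(gx)_h=x_{hg}$. It is ergodic and essentially free.

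Two probability-measure-preserving actions $G\curvearrowright X$ and $G'\curvearrowright X'$ are *stably orbit equivalent* if there are sets $U\subset X$ and $U'\subset X'$ of positive measure, and an isomorphism $\phi:U\to U'$ of the normalized measures, such that
$$\phi(Gx\cap U)=G'\phi(x)\cap U'\quad\text{for a.e. }x\in U.$$
They are *orbit equivalent* if one can take $U=X$ and $U'=X'$.

**Theorem A** (Bowen [1, 2]). *Let $1<r,s<\infty$. Every Bernoulli shift over $\mathbb F_r$ is stably orbit equivalent to every Bernoulli shift over $\mathbb F_s$. If $r=s$, they are orbit equivalent.*

We prove it in the following form. Let $F=\langle a,b\rangle$ be free of rank two, and let $F\curvearrowright(X,\mu)$ be the Bernoulli shift whose base is $[0,1)$ with Lebesgue measure. Give $Y_k=\{x\in X:x_e<1/k\}$ the normalized measure.

**Theorem B.** *For every integer $k\ge1$ and every base $(L,\lambda)$, there is an action of $G=\mathbb F_{k+1}$ on $Y_k$ that is isomorphic to the Bernoulli shift with base $(L,\lambda)$ and satisfies $Gy=Fy\cap Y_k$ for a.e. $y\in Y_k$.*

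*Proof of Theorem A from Theorem B.* Say $r\le s$. Realize the two given shifts on $Y_{r-1}$ and on its subset $Y_{s-1}$. On $Y_{s-1}$ both orbit relations coincide with that of $F$. So the identity map of $Y_{s-1}$ is a stable orbit equivalence, and it is an orbit equivalence if $r=s$. ∎

This also gives the known compression constant $\mu(Y_{s-1})/\mu(Y_{r-1})=(r-1)/(s-1)$.

### Previous proofs

Bowen's proof consists of three constructions, each with its own independence argument.

1. Co-induction to a free product preserves orbit equivalence [1]. With Dye's theorem, this changes the base space.
2. The Bernoulli shift on $K^F$ is orbit equivalent to an auxiliary action on $K^{F/\langle b\rangle}\times K^F$ [2].
3. For finite $K$ with uniform measure, the auxiliary action is stably orbit equivalent to a Bernoulli shift over $\mathbb F_{|K|+1}$ [2].

The simplest previous proof I know is that of Meesschaert, Raum and Vaes [6, §§2–3]. They obtain the same equivalence as Bowen, replacing his explicit formulas by abstract characterizations of Bernoulli and co-induced actions. They prove the co-induction theorem and then three further lemmas:

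- the product of an auxiliary co-induced action with a Bernoulli shift is orbit equivalent to a Bernoulli shift;
- the auxiliary action is stably orbit equivalent to a Bernoulli shift;
- the latter property survives taking products with Bernoulli shifts.

Bowen later proved, by a longer argument, that all properly ergodic Markov chains over a given nonabelian free group of finite rank are orbit equivalent [3]. All of these proofs use Dye's theorem.

### What is new

The new contribution is the proof. It has one construction and one independence argument. It needs no auxiliary action of $F$, no co-induction theorem and no separate change of base. The base-independence result of [1] comes out of it as the case $r=s$.

The idea is as follows. Colour the $b$-edges of each orbit independently with $k$ colours. Let each $a$-orbit record the colours of **both its outgoing and its incoming** $b$-edges. This record is an i.i.d. sequence, so it can be used to slide both ends of every $b$-edge along $a$-orbits into $Y_k$. The edges of colour $i$ then become a new generator $b_i$. The records of two adjacent $a$-orbits are dependent, but only through the colour of the edge joining them. After sliding, that colour is the name of a generator and is no longer random, so the dependence disappears.

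Several techniques are borrowed. Edge sliding is familiar from the theory of cost [5] and is used in [2, 3]. Constructing a new action on a subset and then recognizing it as Bernoulli is the viewpoint of [6]. Checking independence across one edge at a time parallels the treatment of the Markov property in [3, §§3–4].

## 2. Two classical facts about one transformation

**Dye's theorem** [4]. *Any two ergodic invertible measure-preserving transformations of nonatomic standard probability spaces are orbit equivalent.*

**Matching.** *Let $S$ be an ergodic invertible measure-preserving transformation of a probability space $(Z,\nu)$, and let $\nu(C)=\nu(D)$. Then, modulo null sets, there is a bijection $C\to D$ of the form $z\mapsto S^{n(z)}z$ with $n$ measurable.*

To prove the second fact, run through the integers in some order. At the integer $n$, match each still unmatched $z\in C$ to $S^nz$ if that is a still unmatched point of $D$. The leftover sets $C',D'$ have equal measure, and $S^nC'\cap D'=\emptyset$ for all $n$. By ergodicity they are null.

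Below, "function" means Borel function. We discard invariant null sets without comment, so that almost-everywhere statements hold everywhere. In particular, $F$ acts freely on $X$, and Bernoulli shifts over $\mathbb Z$ have no periodic points.

## 3. The construction

Fix $k$ and $(L,\lambda)$. Put $Y=Y_k$, $\mu_Y=\mu(\,\cdot\mid Y)$ and $I=\{0,\dots,k-1\}$. The *colour* of the edge from $x$ to $bx$ is $\lfloor kx_e\rfloor\in I$. The tails and the heads of the edges of colour $i$ form the sets
$$A_i=\{x:\lfloor kx_e\rfloor=i\},\qquad B_i=bA_i=\{x:\lfloor kx_{b^{-1}}\rfloor=i\}.$$
Both $(A_i)_{i\in I}$ and $(B_i)_{i\in I}$ partition $X$ into sets of measure $1/k$, and $Y=A_0$.

Define the *record* of $x$ by
$$\pi(x)=\big(x_{a^n},\ \lfloor kx_{b^{-1}a^n}\rfloor\big)_{n\in\mathbb Z}\ \in\ Z:=([0,1)\times I)^{\mathbb Z}.$$
Then $\pi(ax)=S\pi(x)$, where $S$ is the shift on $Z$. The elements $a^n$ and $b^{-1}a^n$ of $F$ are all distinct, so $\nu=\pi_*\mu$ is an i.i.d. measure. In particular $\nu$ is nonatomic and $S$ is ergodic. Each $A_i$ and each $B_i$ is the preimage under $\pi$ of a subset of $Z$.

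A Borel bijection $\varphi:C\to D$ between subsets of $Z$ of the form $\varphi(z)=S^{n(z)}z$ lifts to a bijection
$$\sigma:\pi^{-1}(C)\to\pi^{-1}(D),\qquad \sigma x=a^{n(\pi(x))}x,$$
whose inverse is the lift of $\varphi^{-1}$. We call such a lift a *slide*. Slides preserve $\mu$, since they are piecewise powers of $a$. Inverses and composites of slides are slides. The power of $a$ by which a slide $\sigma$ moves $x$ is a function of $\pi(x)$, and hence so is $\pi(\sigma x)$.

**Lemma.** *There are slides $\alpha_i:Y\to A_i$ and $\beta_i:Y\to B_i$ for $i\in I$, a slide $t:Y\to Y$, and a map $\xi:Y\to L$ that is a function of $\pi$, such that:*

(a) *$t$ has no periodic points, and $\langle t\rangle y=\langle a\rangle y\cap Y$ for $y\in Y$;*

(b) *the sequence $(\xi(t^ny))_{n\in\mathbb Z}$ determines $\pi(y)$, and has law $\lambda^{\mathbb Z}$ under $\mu_Y$.*

*Proof.* Matching in $Z$ gives $\alpha_i$ and $\beta_i$.

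Write $Y=\pi^{-1}(W)$. The first-return map of $S$ to $W$ is ergodic, and its orbits are the intersections of the $S$-orbits with $W$. Since $\lambda$ is not a point mass, $\lambda^{\mathbb Z}$ is nonatomic. So Dye's theorem gives an isomorphism $\theta:(W,\nu(\,\cdot\mid W))\to(L^{\mathbb Z},\lambda^{\mathbb Z})$ carrying these orbits onto the shift orbits.

Let $t$ be the lift of $\theta^{-1}\circ\mathrm{shift}\circ\theta$, and put $\xi(y)=\theta(\pi(y))_0$. Then (a) holds because $\pi$ maps each $a$-orbit bijectively onto an $S$-orbit. Part (b) holds because $(\xi(t^ny))_n=\theta(\pi(y))$. ∎

Now set
$$b_i=\beta_i^{-1}\,b\,\alpha_i:\ Y\to Y\qquad(i\in I).$$
The maps $t,b_0,\dots,b_{k-1}$ are measure-preserving bijections of $Y$. They define an action on $(Y,\mu_Y)$ of the free group $G$ on these $k+1$ letters, and $Gy\subset Fy\cap Y$. The map
$$\Phi:Y\to L^G,\qquad \Phi(y)=(\xi(gy))_{g\in G},$$
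is $G$-equivariant.

## 4. Proof of Theorem B

We show that $Gy=Fy\cap Y$, that $\Phi$ is injective, and that $\Phi_*\mu_Y=\lambda^G$. This suffices, because an injective measure-preserving Borel map between standard probability spaces is an isomorphism modulo null sets.

### Step 1. The orbits are correct and $\Phi$ is injective

Let $y,y'\in Y$ satisfy $\Phi(y)=\Phi(y')$. Let all maps act on pairs coordinatewise, and put
$$P=\{(gy,gy'):g\in G\},\qquad Q=\bigcup_{n\in\mathbb Z}a^nP.$$
By (b), the two entries of a pair in $P$ have the same record. The same then holds for pairs in $Q$. So the two entries lie in the same $A_i$ and in the same $B_j$, and any slide defined on them moves both by the same power of $a$. This has two consequences.

- Slides, where defined, send pairs in $Q$ to pairs in $Q$.
- $Q\cap(Y\times Y)=P$. Indeed, let $(v,v')\in P$ and $a^nv\in Y$. By (a), $a^nv=t^mv$ for some $m$, and then also $a^nv'=t^mv'$.

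Since $P$ is $G$-invariant and
$$b=\beta_i\,b_i\,\alpha_i^{-1}\ \text{ on }A_i,\qquad b^{-1}=\alpha_i\,b_i^{-1}\,\beta_i^{-1}\ \text{ on }B_i,$$
it follows that $Q$ is invariant under $b^{\pm1}$, and hence under $F$. Thus $(hy,hy')\in Q$ for all $h\in F$.

In particular $\pi(hy)=\pi(hy')$, so $y_h=y'_h$ for all $h$. Hence $\Phi$ is injective. Taking $y'=y$, we also see that $hy\in Y$ implies $(hy,hy)\in P$. Hence $Fy\cap Y=Gy$.

### Step 2. The two sides of a $b_i$-edge are independent

In the Cayley trees of $F$ and $G$, we join $g$ to $sg$ for each generator $s$. Fix $i\in I$. Let $H\subset F$ be the set of reduced words whose rightmost letter is $b$. Let $H_i\subset G$ be the set of reduced words whose rightmost letter is $b_i$. These are the half-trees cut off by the edges $\{e,b\}$ and $\{e,b_i\}$.

**Claim.** *If $y$ has law $\mu_Y$, then $(\xi(gy))_{g\in H_i}$ is independent of $(\xi(gy))_{g\notin H_i}$.*

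Put $x=\alpha_iy$, which has law $\mu(\,\cdot\mid A_i)$. The conditioning involves only $x_e$, so
$$x^+=(x_h)_{h\in H}\quad\text{and}\quad x^-=(x_h)_{h\notin H}$$
are independent. Moreover,
$$\pi(hx)\text{ is a function of }x^+\text{ if }h\in H,\text{ and of }x^-\text{ if }h\notin H.\tag{1}$$
Indeed, $\pi(hx)$ consists of the values $x_{a^nh}$ and $\lfloor kx_{b^{-1}a^nh}\rfloor$. All these indices lie on the same side of the edge $\{e,b\}$ as $h$, except for $b^{-1}a^nh$ when $a^nh=b$. The value recorded in that case is $\lfloor kx_e\rfloor=i$, a constant.

It suffices to show that $\xi(gy)$ is a function of $x^+$ if $g\in H_i$, and of $x^-$ otherwise. Write $g$ as a reduced word
$$g=t^{n_m}b_{j_m}^{\varepsilon_m}\cdots t^{n_1}b_{j_1}^{\varepsilon_1}t^{n_0},\qquad m\ge0,\quad \varepsilon_l=\pm1,\quad n_l\in\mathbb Z.$$
Substitute $b_j=\beta_j^{-1}b\alpha_j$ and $y=\alpha_i^{-1}x$, and merge adjacent slides. This gives
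$$gy=\sigma_mb^{\varepsilon_m}\cdots\sigma_1b^{\varepsilon_1}\sigma_0\,x=a^{p_m}b^{\varepsilon_m}\cdots a^{p_1}b^{\varepsilon_1}a^{p_0}\,x.\tag{2}$$
Here the slides $\sigma_l$ do not depend on $x$, and $a^{p_l}$ is the power of $a$ by which $\sigma_l$ moves the point to which it is applied.

The $A_j$ are disjoint, the $B_j$ are disjoint, and $t$ has no periodic points. So a slide of the form
$$\alpha_{j'}t^n\alpha_j^{-1}\qquad\text{or}\qquad\beta_{j'}t^n\beta_j^{-1}$$
has no fixed point unless $j=j'$ and $n=0$. We use this twice.

- If $\varepsilon_{l+1}=-\varepsilon_l$, then $\sigma_l$ has one of these forms with $(j',n,j)=(j_{l+1},n_l,j_l)$. Since $g$ is reduced, $p_l\ne0$. So the word in $a,b$ in (2) is reduced.
- If $m\ge1$ and $\varepsilon_1=1$, then $\sigma_0=\alpha_{j_1}t^{n_0}\alpha_i^{-1}$. So $p_0=0$ exactly when $j_1=i$ and $n_0=0$, that is, exactly when $g\in H_i$.

Put $h_0=e$ and $h_{l+1}=b^{\varepsilon_{l+1}}a^{p_l}h_l$ for $0\le l<m$. The two observations show:

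- if $g\in H_i$, then $h_1=b$ and $h_1,\dots,h_m$ all lie in $H$;
- if $g\notin H_i$, then $h_0,h_1,\dots,h_m$ all lie outside $H$.

The slide $\sigma_l$ is applied to the point $h_lx$. So $p_l$ is a function of $\pi(h_lx)$, and $h_{l+1}$ is a function of $h_l$ and $\pi(h_lx)$. By (1) and induction on $l$, the pair $(h_l,\pi(h_lx))$ is a function of $x^+$ in the first case, starting from $h_1=b$. In the second case it is a function of $x^-$, starting from $h_0=e$. Finally, $\xi(gy)=\xi(\sigma_mh_mx)$ is a function of $\pi(h_mx)$. This proves the Claim.

### Step 3. The law of $\Phi$ is $\lambda^G$

Let $y$ have law $\mu_Y$. For every $f\in G$, the point $fy$ has the same law. Applying (b) and the Claim to $fy$ gives two facts about the variables $\xi(gy)$.

- Those indexed by a coset $\langle t\rangle f$ are i.i.d. with law $\lambda$.
- The two families indexed by the two sides of any edge $\{f,b_if\}$ are independent of each other.

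We show by induction on $|E|$ that $(\xi(gy))_{g\in E}$ has law $\lambda^E$ for every finite $E\subset G$. If $E$ lies in one coset $\langle t\rangle f$, this is the first fact. Otherwise some edge $\{f,b_if\}$ of the Cayley tree separates $E$ into two nonempty parts. Each part has the product law by induction, and the two parts are independent by the second fact.

Hence $\Phi_*\mu_Y=\lambda^G$. This completes the proof of Theorem B, and so of Theorem A. ∎

**Remark.** Dye's theorem serves only to prescribe the base, and the change of rank does not need it. One may instead let $t$ be the first-return map of $a$ to $Y$, and let $\xi(y)$ be the block $(\pi(y)_0,\dots,\pi(y)_{n-1})$, where $ty=a^ny$. Successive blocks are i.i.d. and together determine $\pi(y)$. So the Lemma and Section 4 hold with $\lambda$ equal to the law of one block.
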